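\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Haar measures and the transversal hull]{Haar measures and the transversal hull of cone semigroups: a short proof}
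\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL_\bv\subset\Z^D$ be the semigroup cut out by $d$ linearly independent half-spaces. Under an arithmetic assumption on the normal vectors, Polo Ojito, Prodan and Stoiber showed that the invariant Radon measures on the boundary strata of its transversal hull span a space of dimension $2^d$, and that the hull carries a single ergodic probability measure. We give a short proof which does not compute the hull and needs no arithmetic assumption. As an application, we obtain the non-triviality of the associated Chern cocycles from an explicit family of commuting unitaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bv=\{v_1,\dots,v_d\}$ be linearly independent unit vectors in $\R^D$. They determine a \emph{cone semigroup} and its \emph{transversal hull},
\[
\LL_\bv:=\{n\in\Z^D\mid v_k\cdot n\ge0\ \text{for all }k\},\qquad
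\Xi_\bv:=\overline{\{\LL_\bv-n\mid n\in\LL_\bv\}},
\]
where the closure is taken in the space $\{0,1\}^{\Z^D}$ of subsets of $\Z^D$. The hull is the unit space of the Wiener--Hopf groupoid of $\LL_\bv$ \cite{MR,RS}. Its invariant measures therefore give traces on the algebras of observables localized at the faces, hinges and corners of a crystal. This route to boundary traces was taken in \cite{NGP} for magnetic interfaces of irrational slope, and by Polo Ojito, Prodan and Stoiber \cite{PPS} for cones.

\medskip

The distance from the origin to the $k$-th face of a pattern $\Ss\in\Xi_\bv$ is
\begin{equation}\label{eq:Gamma}
\Gamma_k(\Ss):=-\inf_{n\in\Ss}v_k\cdot n\;\in\;[0,\infty].
\end{equation}
Sorting patterns by the faces that are at finite distance, we set
\begin{equation}\label{eq:strata}
\Cc_I:=\{\Ss\in\Xi_\bv\mid \Gamma_k(\Ss)<\infty\Leftrightarrow k\in I\},\qquad
\Xi_r:=\bigsqcup_{|I|\le r}\Cc_I
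\end{equation}
for $I\subset\{1,\dots,d\}$ and $-1\le r\le d$. As in \cite[Section 3]{PPS}, $\mathfrak M(\Xi_\bv)$ is the vector space generated by the invariant Radon measures on the strata $\Xi_r\setminus\Xi_{r-1}$, $0\le r\le d$, each extended by zero to $\Xi_\bv$.

To describe a basis, let $A_I\colon\R^D\to\R^I$ be the map $z\mapsto(v_k\cdot z)_{k\in I}$, and let $\nu_I$ be a Haar measure on the closed subgroup $H_I:=\overline{A_I\Z^D}$ of $\R^I$. Inequalities between vectors, strict or not, are required in every coordinate. For $y\in H_I$ and Borel sets $B\subset\Xi_\bv$ put
\begin{equation}\label{eq:mu}
\sigma_I(y):=\{n\in\Z^D\mid A_In+y\ge0\},\qquad
\mu_I(B):=\nu_I\big(\sigma_I^{-1}(B)\big).
\end{equation}
The main result is the following.

\begin{theorema}\label{thm:measures}
Let $\bv$ be any set of $d$ linearly independent unit vectors in $\R^D$. Each $\mu_I$ is a non-zero invariant Radon measure on $\Cc_I$, and every invariant Radon measure on $\Cc_I$ is a multiple of it. Consequently $\dim\mathfrak M(\Xi_\bv)=2^d$. The Dirac measure at the point $\Z^D$ is the only invariant probability measure on $\Xi_\bv$, and hence the only ergodic one.
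\end{theorema}

This is \cite[Theorem 1]{PPS} without its arithmetic hypothesis, the RCI property recalled in Section~\ref{sec:prelim}. Under that hypothesis, \eqref{eq:strata} is exactly the filtration used there; see Proposition~\ref{prop:support} and Remark~\ref{rem:RCI}.

\medskip

The only earlier proof known to us is that of \cite{PPS}. It first describes the points of $\Xi_\bv$, keeping track of which inequalities become strict in a limit. It then constructs the map \eqref{eq:Gamma} on each stratum and transports measures along it, separately in the rational and the completely irrational case. We keep that map, and the idea of pushing measures forward. The simplification comes from two observations. First, $\Gamma=(\Gamma_k)_k$ is continuous on the \emph{whole} compact hull, which gives the filtration and the properness of $\Gamma$ on each $\Cc_I$ at once. Second, a coordinate hyperplane meets $H_I$ in a subgroup that is either open or null. In the first case the corresponding inequality never becomes strict, and in the second it does so only over a null set. So the exceptional patterns need not be listed, and the structure of $H_I$ need not be known. The outside ingredients are Dirichlet's approximation theorem, Steinhaus' theorem and the uniqueness of Haar measure.

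In effect, we treat $\LL_\bv$ as a cut-and-project set with internal group $H_I$ and an orthant as window. The argument is modelled on the proof of unique ergodicity of regular model sets through the torus parametrization \cite{Sch,BLM,BHP}. Those works concern compact windows, and we use none of their results.

\medskip

The map $\Gamma$ also gives a direct approach to the second main result of \cite{PPS}. Let $\II_I$ be the reduced $C^*$-algebra of the Wiener--Hopf groupoid restricted to $\Cc_I$, so that $\bigoplus_{|I|=r}\II_I$ is the boundary algebra of codimension $r$. It carries a conditional expectation $E$ onto $C_0(\Cc_I)$ and derivations $\nabla_w$, $w\in\R^D$, which are recalled in Section~\ref{sec:prelim}. We call $I$ \emph{regular} if $\nu_I(H_I\cap[0,\epsilon)^I)>0$ for all $\epsilon>0$.

\begin{theorema}\label{thm:chern}
For every $\bv$ and $I$, the formula $\Tt_I(f)=\int E(f)\,\dd\mu_I$ gives a densely defined, lower semicontinuous trace on $\II_I$, which is faithful if $I$ is regular. For vectors $\bw=(w_1,\dots,w_m)$ in $\R^D$,
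\begin{equation}\label{eq:Ch}
\Ch_{I,\bw}(f_0,\dots,f_m):=\sum_{\rho\in S_m}(-1)^\rho\,
\Tt_I\big(f_0\,\nabla_{w_{\rho(1)}}f_1\cdots\nabla_{w_{\rho(m)}}f_m\big)
\end{equation}
is a cyclic cocycle on a dense subalgebra. Its pairing with $K_{m\bmod2}(\II_I)$ is non-zero if and only if $w_1,\dots,w_m$ are linearly independent modulo $\spn\{v_k\}_{k\in I}$.
\end{theorema}

Under the RCI property, regularity covers every case in which the trace is faithful (Remark~\ref{rem:faithful}). In \cite{PPS}, non-triviality is deduced from an auxiliary smooth hull, the Connes--Thom isomorphism and results of \cite{PPS2}. Here it is read off from an ordinary torus.

\section{The hull and its $C^*$-algebras}\label{sec:prelim}

This section fixes conventions; the part on $C^*$-algebras is needed only for Theorem~\ref{thm:chern}. We write $\LL=\LL_\bv$, $\Xi=\Xi_\bv$, $A=A_{\{1,\dots,d\}}$ and $\bv_I=\{v_k\}_{k\in I}$. For $I=\emptyset$ we have $\R^I=\{0\}$ and $\LL_{\bv_I}=\Z^D$, and all inequalities in $\R^I$ hold vacuously.

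Since $A$ is onto, the open cone $\{Az>0\}$ is non-empty, and we fix $a\in\Z^D$ with $Aa>0$. For each $n\in\Z^D$ we have $n+ja\in\LL$ for large $j$. Hence $\Z^D=\LL-\LL$, and $\Z^D=\lim_j(\LL-ja)$ is a point of $\Xi$.

The space $\Xi$ is compact, metrizable and totally disconnected. Every $\Ss\in\Xi$ contains $\LL$, and
\begin{equation}\label{eq:partial}
\Ss-n\in\Xi\quad\Longleftrightarrow\quad n\in\Ss .
\end{equation}
Indeed, if $n\in\Ss=\lim_j(\LL-n_j)$, then $n+n_j\in\LL$ eventually; conversely, $\Ss-n\in\Xi$ implies $0\in\Ss-n$. Thus $\Z^D$ acts partially on $\Xi$, by homeomorphisms between the clopen sets $\{\Ss\mid n\in\Ss\}$. Invariance of subsets refers to this action. A Borel measure $\mu$ is \emph{invariant} if $\mu(B-l)=\mu(B)$ for all $l\in\LL$ and all Borel sets $B$. This is equivalent to invariance under the partial action, because $(B-n)-l'=B-l$ when $n=l-l'$.

In \cite[Definition 3.1]{PPS}, $\bv$ is said to have the \emph{RCI property} if, for each non-empty proper subset $I$, the semigroup $A_I\LL_{\bv_I}=A_I\Z^D\cap[0,\infty)^I$ is either closed, discrete and finitely generated, or dense in $[0,\infty)^I$. In the first case $A_Ia$ is isolated in the group $A_I\Z^D$, so $H_I$ is discrete. In the second case $H_I=\R^I$.

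\medskip

For a locally closed invariant set $\Cc\subset\Xi$, consider the \'etale groupoid $\{(\Ss,n)\mid n\in\Ss\in\Cc\}$. The elements of its reduced $C^*$-algebra can be viewed as continuous functions on the groupoid \cite[Section II.4]{Ren}, with
\[
(fg)(\Ss,n)=\sum_{p\in\Ss}f(\Ss,p)\,g(\Ss-p,n-p),\qquad
f^*(\Ss,n)=\overline{f(\Ss-n,-n)} .
\]
The conditional expectation $E(f)(\Ss)=f(\Ss,0)$ is faithful. The dual action of $\T^D$ is generated by the commuting derivations $(\nabla_wf)(\Ss,n)=-\ii\,(w\cdot n)f(\Ss,n)$, and $E\circ\nabla_w=0$.

\section{Invariant measures on the hull}\label{sec:measures}

In this section we prove Theorem~\ref{thm:measures}, after three lemmas. For $y\in\R^I$, let $(y,\infty)\in(-\infty,\infty]^d$ be the point with coordinates $y_k$ for $k\in I$ and $\infty$ for $k\notin I$.

\begin{lemma}\label{lem:dirichlet}
For every $y\in H_I$ there are $n_j\in\Z^D$ with $An_j\to(y,\infty)$.
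\end{lemma}

\begin{proof}
Choose $z\in\R^D$ with $v_k\cdot z=0$ for $k\in I$ and $v_k\cdot z=1$ for $k\notin I$. Dirichlet's theorem gives integers $q_j\to\infty$ and $p_j\in\Z^D$ with $p_j-q_jz\to0$. Then $A(n+p_j)\to(A_In,\infty)$ for every $n\in\Z^D$. The closure of $A\Z^D$ in $(-\infty,\infty]^d$ thus contains all points $(A_In,\infty)$, and so it contains $(y,\infty)$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
If $n_j\in\LL$ and $\LL-n_j\to\Ss$, then $An_j\to\Gamma(\Ss)$. In particular, $\Gamma\colon\Xi\to[0,\infty]^d$ is continuous.
\end{lemma}

\begin{proof}
Fix $k$. By compactness we may assume that $v_k\cdot n_j\to t\in[0,\infty]$, and we must show $\Gamma_k(\Ss)=t$. Each $p\in\Ss$ satisfies $-v_k\cdot p\le v_k\cdot n_j$ for large $j$, so $\Gamma_k(\Ss)\le t$.

Now let $s<t$. We claim that some $p\in\Z^D$ satisfies
\[
s<-v_k\cdot p\le v_k\cdot n_j\quad\text{for large }j,\qquad
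v_i\cdot p\ge0\quad\text{for }i\ne k .
\]
By Lemma~\ref{lem:dirichlet}, the numbers $-v_k\cdot p$, with $p$ subject to the second condition, are dense in the closed subgroup $H_{\{k\}}$ of $\R$. If $H_{\{k\}}$ meets the interval $(s,t)$, take $-v_k\cdot p$ in that interval. Otherwise $H_{\{k\}}$, being non-zero, is discrete and $t$ is finite. Then $v_k\cdot n_j=t$ eventually, and we take $-v_k\cdot p=t$. This proves the claim. It follows that $p+n_j\in\LL$ for large $j$, so $p\in\Ss$ and $\Gamma_k(\Ss)>s$.

For continuity, let $\Ss_j\to\Ss$. By what was just shown, there are $n_j\in\LL$ such that $(\LL-n_j,An_j)$ is within $1/j$ of $(\Ss_j,\Gamma(\Ss_j))$, in a fixed metric on $\Xi\times[0,\infty]^d$. Then $\LL-n_j\to\Ss$, so $\lim_j\Gamma(\Ss_j)=\lim_jAn_j=\Gamma(\Ss)$.
\end{proof}

Formula \eqref{eq:Gamma} gives $\Gamma(\Ss-n)=\Gamma(\Ss)+An$ for $n\in\Ss$, and Lemma~\ref{lem:Gamma} gives
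\begin{equation}\label{eq:interior}
\Gamma(\Ss)+An>0\quad\Longrightarrow\quad n\in\Ss .
\end{equation}
So the sets $\Cc_I$ are invariant and $\Cc_\emptyset=\{\Z^D\}$. By continuity, $\Xi_r$ is closed, and $\Cc_I$ is open in $\Xi_r$ when $|I|=r$. By Lemma~\ref{lem:Gamma} again, the finite coordinates of $\Gamma$ define a continuous map
\[
\Gamma_I\colon\Cc_I\to H_I\cap[0,\infty)^I .
\]
It is proper, since for compact $K$ the set $\Gamma_I^{-1}(K)=\Gamma^{-1}(K\times\{\infty\})$ is closed in $\Xi$. Next we show that $\sigma_I$ inverts it almost everywhere.

\begin{lemma}\label{lem:fibres}
There is a Borel set $N_I\subset H_I$ with $\nu_I(N_I)=0$ such that $\Gamma_I^{-1}(y)=\{\sigma_I(y)\}$ for all $y\in H_I\setminus N_I$ with $y\ge0$.
\end{lemma}

\begin{proof}
By Steinhaus' theorem \cite{Str}, $W-W$ is a neighbourhood of $0$ whenever the Borel set $W\subset H_I$ has positive Haar measure. So each subgroup $W_k:=\{y\in H_I\mid y_k=0\}$, $k\in I$, is open or null. Let $N_I$ be the union of the sets $W_k+A_I\Z^D$ over those $k$ for which $W_k$ is null.

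Let $y\notin N_I$, and let $n_j\in\Z^D$ be any sequence with $An_j\to(y,\infty)$. We claim that $\LL-n_j\to\sigma_I(y)$. It suffices to show that, for fixed $n$ and $k$, the sequence $v_k\cdot(n+n_j)$ eventually has the same sign as its limit. This is clear unless the limit is $0$. In that case $k\in I$ and $y+A_In\in W_k$. As $y\notin N_I$, the group $W_k$ is then open, so $v_k\cdot(n+n_j)=0$ eventually.

By Lemma~\ref{lem:Gamma}, every point of $\Gamma_I^{-1}(y)$ is the limit of $\LL-n_j$ for such a sequence, and so it equals $\sigma_I(y)$. Conversely, such a sequence exists by Lemma~\ref{lem:dirichlet}. If $y\ge0$, then $0\in\sigma_I(y)$, so $n_j\in\LL$ eventually. Hence $\sigma_I(y)\in\Xi$ and $\Gamma(\sigma_I(y))=(y,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Put $P:=\{y\in H_I\mid y>0\}$. This set is open in $H_I$ and contains $A_Ia$.

\emph{Existence.} The map $\sigma_I\colon H_I\to\{0,1\}^{\Z^D}$ is Borel and satisfies $\sigma_I(y+A_In)=\sigma_I(y)-n$. So $\mu_I$ is an invariant Borel measure. Note that $\sigma_I(y)\in\Xi$ forces $0\in\sigma_I(y)$, that is, $y\ge0$. By Lemma~\ref{lem:fibres}, $\mu_I$ is therefore concentrated on $\Cc_I$, and $\Gamma_I$ maps it to the restriction of $\nu_I$ to $\{y\ge0\}$. Thus $\mu_I$ is finite on compact subsets of $\Cc_I$, and $\mu_I(\Cc_I)\ge\nu_I(P)>0$.

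\emph{Uniqueness.} Let $\mu$ be an invariant Radon measure on $\Cc_I$. The parts of its Jordan decomposition are invariant too, so we may assume $\mu\ge0$. We have
\begin{equation}\label{eq:shift}
\Gamma_I^{-1}(Y+A_Il)=\Gamma_I^{-1}(Y)-l,\qquad Y\subset P,\quad l\in\LL .
\end{equation}
Indeed, if $\Ss$ lies in the left side, then $-l\in\Ss$ by \eqref{eq:interior}, so $\Ss+l\in\Gamma_I^{-1}(Y)$ by \eqref{eq:partial}. The other inclusion is clear. For a bounded Borel set $Y\subset H_I$, choose $l\in\LL$ with $Y+A_Il\subset P$, for instance a large multiple of $a$, and put
\[
\eta(Y):=\mu\big(\Gamma_I^{-1}(Y+A_Il)\big).
\]
By \eqref{eq:shift}, two choices $l$ and $l'$ both give the same value as $l+l'$. As $\Gamma_I$ is proper, this defines a Radon measure $\eta$ on $H_I$, which agrees with $(\Gamma_I)_*\mu$ on $P$. It is invariant under $A_I\LL$, hence under the dense subgroup $A_I\Z^D$. Since $h\mapsto\int f(y+h)\,\dd\eta(y)$ is continuous for $f\in C_c(H_I)$, it is invariant under $H_I$. So $\eta=c\,\nu_I$ for some $c\ge0$.

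We show that $\mu(B)=c\,\mu_I(B)$ for every Borel set $B\subset\Cc_I$. Replacing $B$ by $B-a$, we may assume $\Gamma_I(B)\subset P$. The part of $B$ lying over $N_I$ has $\mu$-measure at most $\eta(N_I)=0$. By Lemma~\ref{lem:fibres}, the rest of $B$ is $\Gamma_I^{-1}(Y)$, where $Y=\sigma_I^{-1}(B)\setminus N_I\subset P$. Hence $\mu(B)=c\,\nu_I(Y)=c\,\mu_I(B)$.

Each stratum $\Xi_r\setminus\Xi_{r-1}$ is the disjoint union of its open invariant subsets $\Cc_I$ with $|I|=r$. So the $2^d$ measures $\mu_I$ form a basis of $\mathfrak M(\Xi_\bv)$.

\emph{Probability measures.} Let $\mu$ be an invariant probability measure on $\Xi$, and write $n\in\Z^D$ as $l'-l$ with $l,l'\in\LL$. Every pattern in $\Xi-l$ contains $n$, and $\mu(\Xi-l)=1$. As $\Z^D$ is countable, almost every pattern equals $\Z^D$. Conversely, the Dirac measure at this fixed point is invariant and ergodic.
\end{proof}

We close this section by comparing \eqref{eq:strata} with the filtration of \cite{PPS}.

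\begin{proposition}\label{prop:support}
If $I$ is regular, then $\supp\mu_I=\bigsqcup_{J\subset I}\Cc_J=\Xi_{\bv_I}$, where the support is taken in $\Xi$.
\end{proposition}

\begin{proof}
The middle set is closed, so it contains $\supp\mu_I$. If $\Ss=\lim_j(\LL-n_j)$, $n_j\in\LL$, belongs to it, then $v_k\cdot n_j\to\infty$ for $k\notin I$, so $\Ss=\lim_j(\LL_{\bv_I}-n_j)\in\Xi_{\bv_I}$. Finally, each neighbourhood of $\LL_{\bv_I}=\sigma_I(0)$ contains $\sigma_I(y)$ for all small $y\ge0$. Regularity and Lemma~\ref{lem:fibres} thus give $\LL_{\bv_I}\in\supp\mu_I$. The support is closed and invariant, so it contains $\Xi_{\bv_I}$.
\end{proof}

\begin{remark}\label{rem:RCI}
Under the RCI property every proper subset $I$ is regular, since $H_I$ is discrete or equal to $\R^I$. For $I=\{1,\dots,d\}$ the equality $\bigsqcup_{J\subset I}\Cc_J=\Xi_{\bv_I}$ is trivial. Hence $\Xi_r=\bigcup_{|I|=r}\Xi_{\bv_I}$, which is the filtration of \cite[Proposition 3.8]{PPS}. So Theorem~\ref{thm:measures} contains \cite[Theorem 1]{PPS}, and \eqref{eq:mu} is the basis given there, up to normalization. \hfill$\blacktriangleleft$
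\end{remark}

\section{Chern numbers of the boundary algebras}\label{sec:chern}

This section contains the proof of Theorem~\ref{thm:chern}. For $f\in\II_I$, the invariance of $\mu_I$ gives
\[
\Tt_I(ff^*)=\int\sum_{n\in\Ss}|f(\Ss,n)|^2\,\dd\mu_I(\Ss)
=\int\sum_{n\in\Ss}|f(\Ss-n,-n)|^2\,\dd\mu_I(\Ss)=\Tt_I(f^*f).
\]
So $\Tt_I$ is a trace. It is finite on compactly supported functions, and lower semicontinuous by Fatou's lemma. For regular $I$ it is faithful, by Proposition~\ref{prop:support} and the faithfulness of $E$.

For a compact open set $F\subset\Cc_I$ with indicator function $\chi_F$, let $\BB_F$ be the algebra of elements of $\chi_F\II_I\chi_F$ that are smooth under the dual action. It is unital, and $\Tt_I$ is finite on it. The directed union $\bigcup_F\BB_F$ is dense in $\II_I$ and stable under holomorphic functional calculus, so it has the same $K$-theory. We take it as the domain of \eqref{eq:Ch}.

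We use the following standard facts \cite{Con80}, \cite[Chapter III]{Con}. If $\tau$ is a trace on an algebra and $\delta_1,\dots,\delta_m$ are commuting derivations with $\tau\circ\delta_j=0$, then $\sum_\rho(-1)^\rho\tau(f_0\,\delta_{\rho(1)}f_1\cdots\delta_{\rho(m)}f_m)$ is a cyclic cocycle. Such a cocycle pairs with the $K$-group of the same parity, naturally with respect to homomorphisms. In particular, this applies to \eqref{eq:Ch}. The next lemma is an instance of Connes' $2\times2$ matrix trick.

\begin{lemma}\label{lem:inner}
The pairing of $\Ch_{I,\bw}$ with $K$-theory depends only on the classes of $w_1,\dots,w_m$ modulo $\spn\bv_I$.
\end{lemma}

\begin{proof}
Let $w_j'=w_j+\sum_{k\in I}b_{jk}v_k$, and fix $F$. By Lemma~\ref{lem:Gamma}, the functions $h_j:=\sum_{k\in I}b_{jk}\Gamma_k|_F$ lie in $C(F)\subset\BB_F$. They commute with each other and are annihilated by every $\nabla_w$. From $\Gamma(\Ss-n)=\Gamma(\Ss)+An$ we get $\nabla_{w'_j}=\nabla_{w_j}+\ii[h_j,\cdot\,]$ on $\BB_F$. The derivations
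\[
\delta_j:=\nabla_{w_j}+\ii\,[\operatorname{diag}(0,h_j),\cdot\,]
\]
of $M_2(\BB_F)$ commute and are annihilated by $\operatorname{Tr}\otimes\Tt_I$. Their cocycle restricts to $\Ch_{I,\bw}$ on the upper left corner and to $\Ch_{I,\bw'}$ on the lower right one. The two corner embeddings induce the same map in $K$-theory.
\end{proof}

Let $r=|I|$. Since $A_I$ has rank $r$, we can reorder the coordinates and write $\Z^D=\Z^{D-r}\oplus\Lambda$, where $\Lambda$ is generated by the last $r$ basis vectors and $A_I$ maps these to a basis of $\R^I$. Then $\R^D=\R^{D-r}\oplus\spn\bv_I$, because no non-zero vector of $\spn\bv_I$ is orthogonal to $\Lambda$. We pass to a fundamental domain for $\Lambda$, a device familiar from projection tilings \cite{FHK}.

\begin{lemma}\label{lem:domain}
There is a compact open set $F\subset\Cc_I$ such that, for every $\Ss\in\Cc_I$, each coset of $\Lambda$ in $\Z^D$ contains exactly one $p$ with $\Ss-p\in F$. Moreover, $\mu_I(F)>0$.
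\end{lemma}

\begin{proof}
Choose a compact set $Q\subset(0,\infty)^I$ with $Q+A_I\Lambda=\R^I$. Since $\Gamma_I$ is proper, $\Gamma_I^{-1}(Q)$ lies in a compact open set $O\subset\Cc_I$. In a given coset, the set of $p$ with $\Ss-p\in O$ is non-empty by \eqref{eq:interior}, and finite because $\Gamma_I$ is bounded on $O$. Order $\Z^D$ lexicographically and put
\[
F:=\{\Ss\in O\mid \Ss-\lambda\notin O\ \text{for all positive }\lambda\in\Lambda\}.
\]
Then $\Ss-p\in F$ exactly when $p$ is the largest element of that finite set. Only finitely many $\lambda$ matter in the definition of $F$, so $F$ is compact and open. Countably many translates of subsets of $F$ cover $\Cc_I$, so $\mu_I(F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Only the statement on the pairing remains. By Lemma~\ref{lem:inner} we may assume that all $w_j$ lie in $\R^{D-r}=\Lambda^\perp$. If they are linearly dependent, then $\Ch_{I,\bw}=0$ by antisymmetry. Suppose they are independent. After reordering the first $D-r$ coordinates, the determinant $\Delta$ formed by their first $m$ coordinates is non-zero.

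Take $F$ from Lemma~\ref{lem:domain}. For $n\in\Z^{D-r}$, let $u_n\in\BB_F$ be the indicator function of the compact open set
\[
\{(\Ss,p)\mid \Ss\in F,\ \Ss-p\in F,\ p\in n+\Lambda\}.
\]
Lemma~\ref{lem:domain} gives $u_0=\chi_F$, $u_nu_{n'}=u_{n+n'}$ and $u_n^*=u_{-n}$. Moreover,
\[
\Tt_I(u_n)=\mu_I(F)\,\delta_{n,0},\qquad
\nabla_{w_j}u_n=-\ii\,(w_j\cdot n)\,u_n .
\]
Hence $e^{-\ii n\cdot\theta}\mapsto u_n$, for $n\in\Z^m\subset\Z^{D-r}$, defines a $*$-homomorphism $C^\infty(\T^m)\to\BB_F$. It pulls $\Ch_{I,\bw}$ back to
\[
\frac{\mu_I(F)\,\Delta}{(2\pi)^m}\int_{\T^m}f_0\,\dd f_1\wedge\dots\wedge\dd f_m .
\]
The pairing with this cocycle is a non-zero multiple of the integral of the Chern character over $\T^m$. For $m\ge1$ it does not vanish on the pull-back of the Bott generator of the $m$-sphere under a map of degree one. For $m=0$ it does not vanish on the class of the unit.
\end{proof}

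\begin{remark}\label{rem:faithful}
Under the RCI property, only $I=\{1,\dots,d\}$ can fail to be regular. When it does, $\Gamma^{-1}([0,\epsilon)^d)$ is a non-empty open $\mu_I$-null subset of $\Cc_I$ for small $\epsilon$, so $\Tt_I$ is not faithful. This happens for
\[
v_1=\tfrac1{\sqrt3}\,(1,\sqrt2,0),\qquad v_2=\tfrac12\,(-1,-\sqrt2,1).
\]
Both groups $v_k\cdot\Z^3$ are dense in $\R$, so the RCI property holds. However, $H_{\{1,2\}}=\{y\mid\sqrt3\,y_1+2y_2\in\Z\}$ meets $[0,\frac14)^2$ only in the origin. The proofs in \cite{PPS} treat the cases where $H_I$ is discrete or equal to $\R^I$, and both are regular. The example shows that the faithfulness assertion of \cite[Theorem 2]{PPS} needs such a restriction on the full index set as well. Theorem~\ref{thm:measures} and the non-triviality of the pairing hold without it. \hfill$\blacktriangleleft$
\end{remark}

\end{document}
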